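# Fluctuations of a Brownian membrane driven by many dissimilar filaments

Claude

*Autonomous unpublished manuscript*

**Abstract** We study a Brownian membrane pushed, through hardcore contact, by $N$ filaments with arbitrary drifts and diffusion constants. The case $N=1$ is the model in which Narasimhan and Baumgaertner found a subdiffusive crossover. We prove that, in the steady state and at every real Laplace frequency, the dynamic friction of the membrane is an explicit sum of one-filament terms, up to an error no larger than the friction of one filament. We also determine the mean squared displacement within a factor $8/3$, for all times, all $N$ and all parameters that admit a steady state. For identical filaments a $t^{1/2}$ regime appears, which spans a factor $N^2$ in time and is absent for one filament. The large-$N$ crossover is obtained exactly, also for a typical fixed initial configuration. Broadly distributed filaments produce any exponent between $1/2$ and $1$. The friction bounds extend to elastic membranes of any size.

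**Keywords** Brownian ratchet, actin filaments, subdiffusion, dynamic friction, variational bounds

## 1 Introduction

In the Brownian ratchet picture of cell protrusion, a growing filament rectifies the thermal motion of a membrane [1, 2]. The continuum version consists of two hardcore particles with unequal diffusion constants, a problem solved without drift by Ambjörnsson *et al.* [3]. Narasimhan and Baumgaertner [4] included the drift of the filament. They found that the variance of the membrane position passes from one diffusive regime to another through a subdiffusive interval. Their model has a single filament and, as they point out, leaves out the elasticity of the membrane.

Bundles of identical filaments were treated by Cole and Qian [5]. Wood, Blythe and Evans [6] obtained the steady state and mean velocity for any number of dissimilar filaments under a rigid membrane. Mallmin, Blythe and Evans [7] related that solution to detailed balance in a moving frame. These solutions do not give the time dependence of the variance.

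Time-dependent results exist for neighbouring problems. Heterogeneous single files are commonly treated by harmonization, an approximation that replaces contacts by springs [8, 9]. In the infinite Atlas model, where all diffusion constants are equal, Dembo and Tsai [10] proved that the variance of the edge particle grows as $t^{1/2}$. Mean-field limits are known for barriers moved by many reflected particles [11]. We know of no result on the membrane variance at intermediate times for dissimilar filaments. Such filaments overtake one another and cannot be relabelled as a single file.

Here we obtain this variance, with errors controlled uniformly in the number of filaments and in their parameters. The proofs use a resolvent variational principle of the type familiar from [12], together with its dual. One test function is built by estimating the membrane position from noisy filament positions. Comparisons of this kind, with Gaussian noise, are used in convex geometry [13]. Our main step is to use log-gamma noise matched to each filament, which makes the two variational bounds agree at leading order.

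Section 2 defines the model, Section 3 states and discusses the results, and the Appendix contains the proofs.

## 2 A membrane and $N$ hardcore filaments: steady state and mobility

### A. Rigid membrane

Let $X_0$ be the position of the membrane and $X_1,\dots,X_N\le X_0$ those of the filament tips. They obey

$$
\begin{aligned}
dX_0&=\mu_0\,dt+\sqrt{2D_0}\,dB_0+D_0\sum_{i=1}^N dL_i,\\
dX_i&=\mu_i\,dt+\sqrt{2D_i}\,dB_i-D_i\,dL_i .
\end{aligned}\tag{1}
$$

The $B_i$ are independent standard Brownian motions. The nondecreasing process $L_i$ grows only when the gap $r_i=X_0-X_i$ vanishes. For $N=1$ this is the model of Section 2A of [4], which has no wall at the origin.

Define the frictions $\gamma_i=1/D_i$, and put

$$
\gamma_{\rm tot}=\sum_{i=0}^N\gamma_i,\qquad v=\frac1{\gamma_{\rm tot}}\sum_{i=0}^N\gamma_i\mu_i,\qquad p_i=\gamma_i(\mu_i-v)\quad(i\ge1).
$$

We assume that every $p_i$ is positive, which is the condition for all filaments to keep up with the membrane. The steady state then has velocity $v$ and gap density [6]

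$$
\pi(r)=\prod_{i=1}^N p_ie^{-p_ir_i}.
$$

Angular brackets denote averages over $\pi$. Any positive values of the $\gamma_i$ and $p_i$ are realized by suitable drifts.

### B. Tagged particle variance

Let $V(t)$ be the steady-state variance of $X_0(t)-X_0(0)$. Let $\sigma_M^2(t|r)$ be the variance of $X_0(t)$ for a fixed start with gaps $r$, which is the quantity studied in [4]. The dynamic mobility is

$$
\mathcal M(\lambda)=\frac{\lambda^2}{2}\int_0^\infty e^{-\lambda t}V(t)\,dt ,
$$

and $1/\mathcal M$ is the dynamic friction. Appendix (a) shows that, for a positive measure $\nu$ of total mass $D_0$,

$$
V(t)=2\int\frac{1-e^{-st}}{s}\,\nu(ds),\qquad \mathcal M(\lambda)=\int\frac{\lambda}{\lambda+s}\,\nu(ds), \tag{2}
$$

and that

$$
\langle\sigma_M^2(t|r)\rangle=\tfrac12V(2t). \tag{3}
$$

Thus $V$ is concave, and $V(t)/2t$ decreases from $D_0$ to $\nu(\{0\})=1/\gamma_{\rm tot}$. The elementary inequality $\frac1{1+x}\le\frac{1-e^{-x}}{x}\le\frac{4}{3(1+x)}$ gives

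$$
2t\,\mathcal M(1/t)\le V(t)\le\tfrac83\,t\,\mathcal M(1/t). \tag{4}
$$

### C. Elastic membrane

We also consider a membrane made of $n$ nodes with heights $h_a$ and elastic energy $\frac12h^TKh$. The matrix $K$ is symmetric and nonnegative, and its kernel consists of the constant vectors. This covers tension and bending stiffness in any dimension.

Each node has its own friction and drift, and feels the force $-(Kh)_a$. Filament $i$ interacts with one node $a(i)$ as in Eq. (1). The velocity $v$ is the friction-weighted mean of all intrinsic drifts, and we again assume $p_i=\gamma_i(\mu_i-v)>0$. The mobility is now a symmetric matrix: $c^T\mathcal M c$ is defined as above, with $c\cdot h$ in place of $X_0$.

## 3 Results and Discussions

### A. Dynamic friction

For $\lambda>0$, let $\theta_i$ be the positive root of $\theta_i(\theta_i+p_i)=\lambda\gamma_i$. Define

$$
\zeta_i(\lambda)=\frac{p_i\theta_i}{\lambda}=\frac{2\gamma_i}{1+\sqrt{1+4\lambda\gamma_i/p_i^2}},\qquad z(\lambda)=\gamma_0+\sum_{i=1}^N\zeta_i(\lambda), \tag{5}
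$$

$$
z_-(\lambda)=\gamma_0+\frac1\lambda\max_{\kappa\ge0}\Big[\sum_{i=1}^Np_i\min(\theta_i,\kappa)-\kappa^2\Big]. \tag{6}
$$

Write $\gamma_*=\max_{i\ge1}\gamma_i$.

**Theorem 1.** *For every $N$ and every $\lambda>0$,*

$$
z_-(\lambda)\le\frac1{\mathcal M(\lambda)}\le\min\Big\{z(\lambda),\ \tfrac{16}3z_-(\lambda)\Big\}. \tag{7}
$$

*In particular,*

$$
z(\lambda)-\gamma_*\le\frac1{\mathcal M(\lambda)}\le z(\lambda). \tag{8}
$$

To get (8) from (7), take $\kappa=\max_i\theta_i$ in (6) and use $\theta_i^2\le\lambda\gamma_i$.

The filaments therefore contribute additively, although all of them are coupled through the membrane. The total error does not grow with $N$, and it does not depend on the load or on $D_0$.

The error in (8) cannot be improved by more than a constant factor. For $N=1$, the minimization in Appendix (a) is an ordinary differential equation. It gives

$$
\mathcal M=\frac{D_0D_1+D_0^2\,b/(b+p_1)}{D_0+D_1},\qquad b(b+p_1)=\frac{\lambda}{D_0+D_1},\quad b>0 .
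$$

At $\lambda=2D_1p_1^2$ and $D_0\to\infty$, the difference $z-1/\mathcal M$ tends to $\gamma_1/6$.

### B. Mean squared displacement of the membrane

Let $V_*(t)$ be the function whose Laplace transform is $2/[\lambda^2z(\lambda)]$.

**Theorem 2.** *For every $N$ and every $t>0$,*

$$
\frac38\,\frac{t}{z_-(1/t)}\le V(t)\le\frac83\,\frac{t}{z_-(1/t)}. \tag{9}
$$

*There is an absolute constant $C$ such that, whenever $\varepsilon=\gamma_*/z(1/t)\le\frac12$,*

$$
\left|\frac{V(t)}{V_*(t)}-1\right|\le C\varepsilon^{1/3}. \tag{10}
$$

Equation (9) follows from (4) and (7). Equation (10) is proved in Appendix (d). It says that $V_*$ becomes exact once the dynamic friction is much larger than the friction of any one filament. By (3), both statements also determine the fixed-start variance averaged over the start. For many filaments this average can be removed.

**Theorem 3.** *Let the pairs $(\gamma_i,p_i)$, $i\ge1$, be independent and identically distributed, with $E\zeta_1(1)<\infty$. Let $\gamma_0/N\to g_0\in[0,\infty)$, and put $z_\infty=g_0+E\zeta_1$. For almost every sequence of parameters, the following hold for each $t>0$ as $N\to\infty$.*

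1. *$NV(t)\to V_\infty(t)$, where $V_\infty$ has Laplace transform $2/[\lambda^2z_\infty(\lambda)]$.*
2. *$\big\langle\,|N\sigma_M^2(t|r)-\frac12V_\infty(2t)|\,\big\rangle\to0$.*
3. *Given the start $r$, the law of $\sqrt N\,(X_0(t)-E[X_0(t)|X(0)])$ tends, in $\pi$-probability, to the centred Gaussian with variance $\frac12V_\infty(2t)$.*

### C. Crossovers

Take identical filaments, with $D_i=D\le D_0$ and $p_i=p$. The maximum in (6) lies between $\frac14$ and $1$ times $\min(Np\theta,N^2p^2)$. Also $1/\theta\asymp Dpt+\sqrt{Dt}$ at $\lambda=1/t$, where $\asymp$ means equality up to absolute constant factors. Equation (9) becomes

$$
V(t)\asymp\min\Big\{D_0t,\ \frac1{(Np)^2}+\frac{\sqrt{Dt}}{Np}+\frac{Dt}{N}\Big\}. \tag{11}
$$

There are three crossover times,

$$
t_1=\frac1{D_0N^2p^2},\qquad t_2=\frac1{DN^2p^2},\qquad t_3=\frac1{Dp^2},
$$

which separate four regimes.

| Times | Order of $V(t)$ | Motion of the membrane |
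|---|---|---|
| $t<t_1$ | $D_0t$ | free diffusion |
| $t_1<t<t_2$ | $(Np)^{-2}$ | caged against the leading tip |
| $t_2<t<t_3$ | $\sqrt{Dt}/(Np)$ | follows a changing set of leading tips |
| $t>t_3$ | $Dt/N$ | diffuses with the whole bundle |

For $N=1$ we have $t_2=t_3$, and the third regime is missing. The values $D_0=1/2$, $D=1/40$, $p=2/21$ of [4] give $t_1\approx220$ and $t_3\approx4400$. The latter agrees with the return to diffusion reported there near $t=5000$. The subdiffusive interval of [4] is thus the plateau, and a $t^{1/2}$ law needs many filaments.

For $g_0=0$, the transform in Theorem 3 can be inverted in closed form. With $u=t/t_3$,

$$
p^2V_\infty(t)=u+(u+2)\,\mathrm{erf}\Big(\frac{\sqrt u}2\Big)+2\sqrt{\frac u\pi}\,e^{-u/4}. \tag{12}
$$

Indeed, the $u$-derivative of the right side is $1+\mathrm{erf}(\sqrt u/2)+2e^{-u/4}/\sqrt{\pi u}$, whose transform is $(1+\sqrt{1+4\lambda})/\lambda$. Equation (12) interpolates between $4\sqrt{u/\pi}$ and $2u+2$. The short-time exponent is that of the Atlas model [10], as expected for identical filaments.

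Replacing each contact by a spring of stiffness $p_i^2$, in the spirit of [8], does not reproduce (11). It gives the friction $\gamma_0+\sum_i\gamma_i/(1+\lambda\gamma_i/p_i^2)$. For $D_0\ge ND$, the resulting variance at $t_2$ is at least $1/(Np^2)$. This is too large by a factor of order $N$.

Dissimilar filaments give other exponents. Let $p_i=p$ and $\mathrm{Prob}(\gamma_i>x)\sim cx^{-\alpha}$, with $\frac12<\alpha<1$. Then $E\zeta_1<\infty$, since $\zeta_1\le p\sqrt{\gamma_1/\lambda}$. From $\partial\zeta/\partial\gamma=(1+4\lambda\gamma/p^2)^{-1/2}$ we get

$$
z_\infty(\lambda)\sim c\int_0^\infty\frac{x^{-\alpha}\,dx}{\sqrt{1+4\lambda x/p^2}}\qquad(\lambda\to0).
$$

Karamata's Tauberian theorem [14] then yields

$$
V_\infty(t)\sim\frac{2\sqrt\pi\,(4/p^2)^{1-\alpha}}{c\,\Gamma(1-\alpha)\,\Gamma(\alpha-\frac12)\,\Gamma(1+\alpha)}\;t^\alpha\qquad(t\to\infty).
$$

In the large-$N$ limit, diffusion is never restored. For a single file with the same distribution of frictions, the exponent found in [9] is $\alpha/(1+\alpha)$.

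### D. Elastic membrane

Define $z_a$ and $z_{-,a}$ by (5) and (6), using the friction of node $a$ and the filaments beneath it.

**Theorem 4.** *For every $n$, $K$ and $\lambda>0$, in the sense of quadratic forms,*

$$
\big[\mathrm{diag}(z_a)+K/\lambda\big]^{-1}\le\mathcal M(\lambda)\le\big[\mathrm{diag}(z_{-,a})+K/\lambda\big]^{-1}. \tag{13}
$$

The two sides differ at most by the factor $\max_a z_a/z_{-,a}$, which involves neither the size nor the stiffness of the membrane. Since $\theta_i\le\lambda\gamma_i/p_i$,

$$
z_a-z_{-,a}\le\min\Big\{\gamma_*,\ \lambda\max_i\gamma_i^2/p_i^2\Big\}.
$$

The bounds therefore merge as $\lambda\to0$, even with one filament per node. At low frequency, the mobility is that of a free elastic membrane in which each node also carries the friction of its filaments.

## 4 Summary and Conclusions

We have extended the fluctuation analysis of [4] from one filament to any number of dissimilar filaments, and from a point membrane to an elastic one. For a rigid membrane, the dynamic friction is known up to the friction of one filament. The variance is known within a factor $8/3$ at all times, and exactly for large $N$.

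Two features have no two-particle counterpart. One is a $t^{1/2}$ regime that widens as $N^2$. The other is the continuous range of exponents produced by broad filament distributions.

The results concern the continuum model, started from the steady state or from configurations typical of it. They do not cover exceptional starts, a wall at the origin, or direct forces between filaments. We do not claim that the exponent $1/3$ in (10) is optimal.

## Appendix - Variational bounds for the many-filament system

### (a) Spectral representation and minimum principle

In the variables $x_i/\sqrt{D_i}$, Eq. (1) is a normally reflected Brownian motion with constant drift in a convex cone. It has a unique strong solution [15]. In the frame moving with velocity $v$, it is reversible for the weight

$$
\exp\Big[\sum_{i=0}^N\gamma_i(\mu_i-v)x_i\Big]=\exp\Big[-\sum_{i=1}^Np_ir_i\Big].
$$

The gaps therefore have a self-adjoint generator $-A$ on $L^2(\pi)$. Its Dirichlet form is $\sum_{i=0}^ND_i\langle(\partial_i\varphi)^2\rangle$ on $H^1(\pi)$, where $\partial_i=\partial/\partial x_i$ [15].

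The contact terms cancel in $Z=\sum_{i=0}^N\gamma_iX_i/\gamma_{\rm tot}$. Hence $Z$ is a Brownian motion with drift $v$ and diffusion constant $1/\gamma_{\rm tot}$. Its noise is uncorrelated with the noises that drive the gaps, so its increments are independent of the gaps.

We have $X_0=Z+\ell(r)$ with $\ell=\sum_{i\ge1}\gamma_ir_i/\gamma_{\rm tot}$. Consequently,

$$
V(t)=\frac{2t}{\gamma_{\rm tot}}+2\langle\ell\,(1-e^{-tA})\ell\rangle,\qquad 
\langle\sigma_M^2(t|r)\rangle=\frac{2t}{\gamma_{\rm tot}}+\langle\ell^2\rangle-\langle(e^{-tA}\ell)^2\rangle .
$$

This proves (3). It also proves (2), with $\nu(ds)=\delta_0(ds)/\gamma_{\rm tot}+s\,\rho(ds)$ and $\rho$ the spectral measure of $\ell$. The total mass of $\nu$ is $\sum_iD_i(\partial_ix_0)^2=D_0$.

For $g\in H^1(\pi)$, put $f=x_0+g(r)$ and

$$
Q(g)=\lambda\langle g^2\rangle+\sum_{i=0}^ND_i\langle(\partial_if)^2\rangle .
$$

Write $f=Z+\varphi$ with $\varphi=\ell+g$. Since $\sum_i\partial_i\varphi=0$, the functional $Q$ equals $1/\gamma_{\rm tot}+\lambda\langle(\varphi-\ell)^2\rangle$ plus the Dirichlet form of $\varphi$. The minimum is attained at $\varphi=\lambda(\lambda+A)^{-1}\ell$, and its value is $1/\gamma_{\rm tot}+\langle\ell\,\lambda A(\lambda+A)^{-1}\ell\rangle$. Thus

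$$
\mathcal M(\lambda)=\min_gQ(g). \tag{14}
$$

### (b) Upper bounds on the friction

Let $J_0,\dots,J_N$ be bounded Lipschitz functions of the gaps, with $J_i=J_0$ on $r_i=0$. Set

$$
\delta J=\sum_{i\ge1}\Big(p_i-\frac{\partial}{\partial r_i}\Big)(J_0-J_i),\qquad Q^*(J)=\sum_{i=0}^N\gamma_i\langle J_i^2\rangle+\frac{\langle(\delta J)^2\rangle}{\lambda}.
$$

Integration by parts produces no boundary term, and gives

$$
\langle J_0\rangle=\sum_{i=0}^N\langle J_i\,\partial_if\rangle-\langle g\,\delta J\rangle . \tag{15}
$$

By the Cauchy–Schwarz inequality, $\langle J_0\rangle^2\le Q(g)Q^*(J)$. Hence $1/\mathcal M\le Q^*(J)$ whenever $\langle J_0\rangle=1$.

*First field.* Take $J_0=1$ and $J_i=e^{-\theta_ir_i}$. Then $\delta J=\sum_i\psi_i$, where

$$
\psi_i=p_i-(p_i+\theta_i)e^{-\theta_ir_i}.
$$

The $\psi_i$ are independent and centred, and

$$
\gamma_i\langle J_i^2\rangle+\frac{\langle\psi_i^2\rangle}{\lambda}=\frac{p_i(\lambda\gamma_i+\theta_i^2)}{\lambda(p_i+2\theta_i)}=\zeta_i .
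$$

So $Q^*=z$, and $1/\mathcal M\le z$.

*Second field.* Let $S$ be a nonempty set of filaments. Put $P=\sum_{i\in S}p_i$ and $R=\min_{i\in S}r_i$. Then $\omega=e^{-PR}$ is uniform on $[0,1]$. Take

$$
J_0=2(1-\omega),\qquad J_i=0\quad(i\in S),\qquad J_i=J_0e^{-\theta_ir_i}\quad(i\notin S).
$$

Now $\delta J=P(2-4\omega)+J_0\sum_{i\notin S}\psi_i$. Also $\langle J_0\rangle=1$ and $\langle J_0^2\rangle=\langle(2-4\omega)^2\rangle=4/3$. Independence gives

$$
\frac\lambda{\mathcal M}\le\frac43\Big[\lambda\gamma_0+\sum_{i\notin S}p_i\theta_i+P^2\Big]. \tag{16}
$$

For empty $S$, with $P=0$, this follows from the first field.

Let $\kappa>0$ attain the maximum in (6). Choose $S=\{i:\theta_i>\kappa\}$, and put $\Lambda=\sum_{i\notin S}p_i\theta_i$. The maximum equals $\Lambda+\kappa P-\kappa^2$. The one-sided derivatives at $\kappa$ give

$$
0\le2\kappa-P\le\sum_{i:\,\theta_i=\kappa}p_i .
$$

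Hence $\Lambda\ge\kappa(2\kappa-P)\ge(2\kappa-P)^2/2$, and

$$
4(\Lambda+\kappa P-\kappa^2)-(\Lambda+P^2)=3\Lambda-(2\kappa-P)^2\ge0 .
$$

With (16), this proves $1/\mathcal M\le\frac{16}3z_-$.

### (c) Lower bound on the friction

Keep the same $\kappa$, and put $\vartheta_i=\min(\theta_i,\kappa)$. Introduce independent noises $\eta_0,\dots,\eta_N$ as follows:

- $\eta_0$ is centred Gaussian with variance $1/(\lambda\gamma_0)$.
- For $i\ge1$, $\eta_i$ has density proportional to $\exp[(p_i+\vartheta_i)\eta-e^{\vartheta_i\eta}]$. Equivalently, $e^{\vartheta_i\eta_i}$ is a gamma variable of shape $1+p_i/\vartheta_i$.

Let $\xi_i$ be minus the logarithmic derivative of the density of $\eta_i$, evaluated at $\eta_i$. The $\xi_i$ are independent and centred. Their variances are $I_0=\lambda\gamma_0$ and $I_i=\vartheta_i(\vartheta_i+p_i)\le\lambda\gamma_i$.

*Step 1: an estimator gives a test function.* Put $y=x+\eta$ and $w=(y_i-y_0)_{i\ge1}$. For a bounded measurable function $m$, let

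$$
T=y_0-m(w),\qquad f(x)=E_\eta T .
$$

Then $f=x_0+g(r)$, with $g$ bounded and Lipschitz. Differentiating the noise density gives $\partial_if=E_\eta[T\xi_i]$. By Bessel's inequality,

$$
\sum_i(\partial_if)^2/I_i\le\mathrm{Var}_\eta T .
$$

Since $D_i\le\lambda/I_i$, we obtain

$$
Q(g)\le\lambda\big\langle(E_\eta T-x_0)^2+\mathrm{Var}_\eta T\big\rangle=\lambda\,E\big(\eta_0-m(w)\big)^2 .
$$

The last expectation is over both gaps and noises. Let $m$ approach $E[\eta_0|w]$ in $L^2$, so that $T$ approaches Pitman's location estimator [16]. Then (14) gives

$$
\mathcal M(\lambda)\le\lambda\,E\,\mathrm{Var}(\eta_0|w). \tag{17}
$$

*Step 2: the law of the noisy positions.* Fix the origin at $x_0=0$, so that $y_0=\eta_0$. The variable $e^{-\vartheta_ir_i}$ has the law $\mathrm{Beta}(p_i/\vartheta_i,1)$. The product of independent $\mathrm{Beta}(a,1)$ and $\mathrm{Gamma}(a+1)$ variables is $\mathrm{Gamma}(a)$. The variables

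$$
G_i=e^{\vartheta_iy_i}=e^{-\vartheta_ir_i}e^{\vartheta_i\eta_i}
$$

are therefore independent gamma variables of shapes $p_i/\vartheta_i$. So $y$ has density proportional to $e^{-U}$, with

$$
U(y)=\tfrac12\lambda\gamma_0y_0^2+\sum_{i\ge1}\big(e^{\vartheta_iy_i}-p_iy_i\big).
$$

At fixed $w$, the second derivative of $U$ with respect to $y_0$ is

$$
W=\lambda\gamma_0+\sum_{i\ge1}\vartheta_i^2G_i .
$$

We use the Brascamp–Lieb inequality [17]: under a probability density proportional to $e^{-U}$ whose Hessian $U''$ is positive definite, $\mathrm{Var}(c\cdot x)\le E[c^T(U'')^{-1}c]$. Applied at fixed $w$, it turns (17) into

$$
\mathcal M\le\lambda\,E[1/W]. \tag{18}
$$

*Step 3: the inverse moment.* Let $b\ge0$, and put $I=\lambda\gamma_0+\sum_ip_i\vartheta_i$. By (6), $I-\kappa^2=\lambda z_->0$. For $s>0$, the function $x\mapsto x^{-1}\log(1+sx)$ is decreasing and is at most $s$. Since $\vartheta_i\le\kappa$,

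$$
Ee^{-s(b+W)}=e^{-s(b+\lambda\gamma_0)}\prod_i(1+s\vartheta_i^2)^{-p_i/\vartheta_i}\le(1+s\kappa^2)^{-(b+I)/\kappa^2}.
$$

Integration over $s>0$ gives

$$
E\frac1{b+W}\le\frac1{b+I-\kappa^2}=\frac1{b+\lambda z_-}. \tag{19}
$$

Taking $b=0$ and using (18) gives $1/\mathcal M\ge z_-$. This completes the proof of Theorem 1. ∎

### (d) From frequency to time: proof of Eq. (10)

Each $1/\zeta_i$ is a complete Bernstein function. A nonzero function belongs to this class exactly when its reciprocal is a Stieltjes function, and sums of Stieltjes functions are Stieltjes [18]. So $1/z$ is a bounded complete Bernstein function. It follows that $1/z$ and $V_*$ have a representation of the form (2). In particular, $V_*(t)\ge2t/z_1$, where $z_1=z(1/t)$.

Put $x=\lambda t$ and $\Delta=\mathcal M-1/z$. Below, $C$ denotes absolute constants.

*On the positive axis.* The function $z$ decreases and $\sqrt\lambda\,z$ increases, so $z(\lambda)\ge z_1/\sqrt{1+x}$. Equations (2) and (8), with $\varepsilon\le\frac12$, give

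$$
\mathcal M(\lambda)\le(1+x)\mathcal M(1/t)\le2(1+x)/z_1 .
$$

If $z(\lambda)\ge2\gamma_*$, then (8) gives $0\le\Delta\le2\gamma_*/z^2\le2\varepsilon(1+x)/z_1$. Otherwise $1<2\varepsilon\sqrt{1+x}$, and we use $0\le\Delta\le\mathcal M$. In both cases the function

$$
\Psi=\frac{z_1\Delta}{(1+x)^2}
$$

satisfies $|\Psi|\le4\varepsilon$.

*In a sector.* For $|\arg\lambda|\le9\pi/10$ and $s\ge0$, we have $|\lambda|+s\le C|\lambda+s|$. Hence $|\Delta(\lambda)|\le C\mathcal M(|\lambda|)$, and the analytic function $\Psi$ is bounded by $C$ in this sector. Hadamard's three-lines theorem, in the variable $\log\lambda$, gives

$$
|\Psi|\le C\varepsilon^{1/3}\qquad\text{for }|\arg\lambda|\le3\pi/5 .
$$

*Inversion.* Take the contour formed by the rays $\arg\lambda=\pm3\pi/5$, $|x|\ge1$, joined by the arc $|x|=1$ through $x=1$. Then

$$
|V(t)-V_*(t)|=\frac{t}{\pi z_1}\Big|\int e^{x}\,\Psi\,\frac{(1+x)^2}{x^2}\,dx\Big|\le C\varepsilon^{1/3}\frac t{z_1}.
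$$

Division by $V_*(t)\ge2t/z_1$ proves (10). ∎

### (e) Many filaments: proof of Theorem 3

*Part 1.* The monotonicity properties of $\zeta_1$ used in (d) show that $E\zeta_1(\lambda)<\infty$ for all $\lambda>0$. The strong law of large numbers gives $z/N\to z_\infty$. For each fixed $\kappa$, it also gives

$$
\liminf_{N\to\infty}\frac{z_-}N\ge g_0+\frac{E[p_1\min(\theta_1,\kappa)]}{\lambda}.
$$

Let $\kappa\to\infty$. By (7), almost surely $N\mathcal M\to1/z_\infty$ for all rational $\lambda$, and by monotonicity for all $\lambda$.

The continuity theorem for Laplace transforms [14] and the concavity of $V$ now give $NV\to V_\infty$ pointwise. Moreover $V_\infty(0+)=0$, by (4) and because $\lambda z_\infty\ge E[p_1\theta_1]\to\infty$ as $\lambda\to\infty$.

*Parts 2 and 3.* Put $Y(t)=X_0(t)-E[X_0(t)|X(0)]$, and let $f_\lambda=x_0+g_\lambda$ be the minimizer in (14). It satisfies $A(\ell+g_\lambda)=-\lambda g_\lambda$. Apply the martingale decomposition [15] to $e^{-\lambda t}[f_\lambda(X(t))-vt]$ and subtract the conditional mean. This gives

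$$
\lambda\int_0^\infty e^{-\lambda t}Y(t)\,dt=\sum_{i=0}^N\int_0^\infty e^{-\lambda t}\sqrt{2D_i}\,\partial_if_\lambda\,dB_i . \tag{20}
$$

Let $J$ be the first field of (b). Expanding the squares and using (15),

$$
\sum_{i=0}^ND_i\Big\langle\Big(\partial_if_\lambda-\frac{\gamma_iJ_i}z\Big)^2\Big\rangle+\lambda\Big\langle\Big(g_\lambda+\frac{\delta J}{\lambda z}\Big)^2\Big\rangle=\mathcal M-\frac1z=o(1/N).
$$

After multiplying (20) by $\sqrt N$, we may therefore replace $\partial_if_\lambda$ by $\gamma_iJ_i/z$, with an error $o(1)$ in $L^2$.

For two values $\lambda,\lambda'$, the cross bracket of the resulting martingales is

$$
\frac{2N^2}{z(\lambda)z(\lambda')}\int_0^\infty e^{-(\lambda+\lambda')t}\,\frac1N\Big[\gamma_0+\sum_{i\ge1}\gamma_ie^{-(\theta_i+\theta_i')r_i(t)}\Big]dt .
$$

At each time the gaps have the product law $\pi$, and the $i$th summand has $\pi$-mean at most $\zeta_i(\lambda)$. The strong law applies both to the summands and to their $\pi$-means, with the same limit. By Scheffé's lemma, for almost every parameter sequence the bracket converges in $L^1$ to a constant. This holds simultaneously for all positive integers $\lambda,\lambda'$.

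Let $k$ be a finite linear combination of $e^{-t},e^{-2t},\dots$. We have shown that $\sqrt N\int kY\,dt$ is, up to $o(1)$ in $L^2$, the terminal value of a continuous martingale whose bracket converges in $L^1$ to a constant. Its variance given $X(0)$ therefore converges in $L^1$ to that constant. By the martingale central limit theorem, its conditional law is asymptotically Gaussian.

It remains to pass to a fixed time. We have $Y(0)=0$ and

$$
E\big(Y(t)-Y(s)\big)^2\le V(|t-s|),\qquad NV(s)\le NV(1)(1+s).
$$

Replacing $\sqrt N\,Y(t)$ by its average over $[t,t+\delta]$ costs at most $V_\infty(\delta)^{1/2}+o(1)$ in $L^2$. The averaging window can in turn be approximated by functions $k$ in $L^1((1+s)\,ds)$, where they are dense by uniqueness of the Laplace transform.

For large $N$, the variable $\sqrt N\,Y(t)$ is thus arbitrarily close in $L^2$ to variables of the form just treated. Both conclusions carry over to it. Equation (3) identifies the limiting variance as $\frac12V_\infty(2t)$. ∎

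### (f) Elastic membrane: proof of Theorem 4

In the moving frame the reversible weight is $\exp[-H(h)-\sum_ip_ir_i]$. Here $H(h)=\frac12h^TKh-\beta\cdot h$, and the definition of $v$ gives $\sum_a\beta_a=0$. The shape of the membrane is therefore Gaussian and independent of the gaps.

The elastic forces sum to zero, so the friction-weighted centre $Z$ separates as in (a). Since $c\cdot h-(\sum_ac_a)Z$ depends only on relative coordinates, Eq. (14) holds for $c^T\mathcal Mc$. The test functions are $f=c\cdot h+g$, with $g$ a function of the shape and the gaps.

*Lower bound.* For a constant vector $j$, take $J_a=j_a$ on the nodes and $J_i=j_{a(i)}e^{-\theta_ir_i}$ on the filaments. Equation (15) holds with $c\cdot j$ on the left and

$$
\delta J=j\cdot\nabla H+\sum_ij_{a(i)}\psi_i .
$$

The terms are independent and centred, and $\langle(j\cdot\nabla H)^2\rangle=j^TKj$. Hence

$$
(c\cdot j)^2\le(c^T\mathcal Mc)\;j^T\big[\mathrm{diag}(z_a)+K/\lambda\big]j .
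$$

Optimizing over $j$ gives the first inequality in (13).

*Upper bound.* Give each node and its filaments the noises of (c), with the value of $\kappa$ that is optimal for that node. Let $w$ collect the differences between all noisy coordinates. Step 1 applies unchanged and gives

$$
c^T\mathcal Mc\le\lambda\,E\,\mathrm{Var}\Big(\sum_ac_a\eta_a\,\Big|\,w\Big).
$$

Use the translation freedom to fix one component of $y$. Conditioning on $w$ then fixes all of $y$, and the conditional variance above is that of $c\cdot h$.

By Step 2, the conditional density of $h$ is proportional to $\exp[-H(h)-\sum_aU_a]$. Here $U_a$ is the function $U$ of node $a$, evaluated at its noisy coordinates minus $h_a$. The Hessian of $H+\sum_aU_a$ is $K+\mathrm{diag}(W_a)$. Under the joint law the $W_a$ are independent, and each satisfies (19). The Brascamp–Lieb inequality gives

$$
c^T\mathcal Mc\le\lambda\,E\;c^T\big[K+\mathrm{diag}(W_a)\big]^{-1}c .
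$$

Fix all but one of the $W_a$. By the Schur complement formula, the quadratic form on the right equals $b_1+b_2/(b+W_a)$ with $b,b_1,b_2\ge0$. By (19), its average over $W_a$ is at most its value at $W_a=\lambda z_{-,a}$. Repeating this for each node gives the second inequality in (13). ∎
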